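\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title[A non-atomic extreme coherent distribution]{A short proof of extremality \\ for a coherent distribution with no atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note concerns the convex set $\mathcal{C}$ of coherent distributions on $[0,1]^2$. Cichomski and Os\k{e}kowski showed that $\mathcal{C}$ has non-atomic extreme points, carried by the diagonal and the graph of a tent map. Their proof combines a general characterisation of the extreme points with ergodic theory. We derive the same theorem directly from the definition of coherence, by applying one short computation twice. Beyond basic measure theory, we use only the fact that cosines form an orthogonal basis of $L^2$ on an interval.
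\end{abstract}

\maketitle

\section{Introduction}

Coherent distributions go back to the work of Dawid, DeGroot and Mortera \cite{DDM} on combining forecasts. A probability measure on $[0,1]^2$ is \emph{coherent} if it is the law of a vector $(X,Y)$ such that
\begin{equation}\label{coh}
X=\PP(E|\mathcal{G}) \qquad\text{and}\qquad Y=\PP(E|\mathcal{H}) \qquad\text{almost surely,}
\end{equation}
for an event $E$ and sub-$\sigma$-fields $\mathcal{G},\mathcal{H}$ of some probability space. One may think of $X$ and $Y$ as the opinions of two experts who share a prior but have different information. For bounds on their disagreement see \cite{BPal, BP, Kr}, and for the economic side of the subject see \cite{ABST}.

The set $\mathcal{C}$ of coherent distributions is convex and weak$^*$ compact \cite{BP}, which makes its extreme points a natural object of study. Examples with arbitrarily many atoms were found in \cite{ABST, Zhu}, and \cite{ABST} asked whether an extreme point can have no atoms at all. Cichomski and Os\k{e}kowski characterised the extreme points in \cite{CO1}, and then settled this question in \cite{CO2} with the following example.

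Fix $r\in(0,1)$, put $c_r=-\log(1-r)$ and let
$$t_r(x)=2\min\{x,r-x\},\qquad x\in[0,r],$$
be the tent map. Let $\mu_r$ be the image of the measure $c_r^{-1}\frac{x}{1-x}\,\mathrm{d}x$ on $[0,r]$ under $x\mapsto(x,x)$, and let $\nu_r$ be the image of $c_r^{-1}\,\mathrm{d}x$ on $[0,r]$ under $x\mapsto (x,t_r(x))$. Then $m_r=\mu_r+\nu_r$ is a non-atomic probability measure.

\begin{thm}[Cichomski and Os\k{e}kowski \cite{CO2}]\label{main}
The measure $m_r$ is an extreme point of $\mathcal{C}$ for each $r\in(0,1)$.
\end{thm}

Our purpose is to simplify the proof. The argument in \cite{CO2}, which is the only one we know of, rests on two quoted results: the characterisation from \cite{CO1} and the ergodicity of the tent map. It verifies the two conditions of that characterisation, called uniqueness and minimality. This involves the Jordan decomposition of the difference of two representations of $m_r$, a lemma on absolutely continuous invariant measures, and comparisons of Radon--Nikodym derivatives.

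None of these tools is needed below. The main observation is that $m_r$ has equal marginals, so $X$ and $Y$ must also have the same law on \emph{any} event $E$ satisfying \eqref{coh}. There is thus no need to compare two representations, and testing this equality of laws against cosines takes the place of the ergodic theory.

We do keep three ideas from \cite{CO2}: the division into two stages, the role of invariance under $t_r$, and the comparison of masses near the origin. The cosine computation adapts the textbook Fourier proof that the doubling map is ergodic; see, e.g., \cite[Chapter 2]{EW}. The tools are collected in the next section, and the two stages occupy Sections 3 and 4.

\section{Tools and plan of the proof}

\subsection{Models of coherent distributions}
We work on the space $\Omega=[0,1]^2\times\{0,1\}$ with its Borel $\sigma$-field. Let $X,Y$ be the first two coordinates and put
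$$E=[0,1]^2\times\{1\},\qquad D=\{X=Y\}.$$
Given a probability $\PP$ on $\Omega$ and an event $A$, we write $\EE[\xi;A]=\int_A\xi\,\mathrm{d}\PP$. The \emph{law of $X$ on $A$} is the measure $B\mapsto\PP(A\cap\{X\in B\})$, with no normalisation. The \emph{density of $X$ on $A$} is the density of this measure with respect to Lebesgue measure on $[0,r]$.

\begin{defi}
A probability $\PP$ on $\Omega$ is a \emph{model} of $m$ if $(X,Y)$ has law $m$ and
\begin{equation}\label{model}
\EE[f(X);E]=\EE[Xf(X)],\qquad \EE[f(Y);E]=\EE[Yf(Y)]
\end{equation}
for all Borel functions $f\ge0$.
\end{defi}

A distribution is coherent if and only if it has a model; this is a standard restatement of the definition (cf.\ \cite{ABST, BP, CO1}). Indeed, \eqref{model} is just \eqref{coh} with $\mathcal{G}=\sigma(X)$ and $\mathcal{H}=\sigma(Y)$. Conversely, if \eqref{coh} holds on some space, then the law of $(X,Y,1_E)$ is a model, because $f(X)$ is $\mathcal{G}$-measurable and $f(Y)$ is $\mathcal{H}$-measurable. Since \eqref{model} is linear in $\PP$, a mixture of models is a model of the corresponding mixture. In particular, $\mathcal{C}$ is convex.

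\begin{prop}\label{basic}
The measure $m_r$ is coherent. If $(X,Y)$ has law $m_r$, then $X$ and $Y$ have the same law and $\PP(D)=\EE X$.
\end{prop}

\begin{proof}
Take $\PP=\mu_r\otimes\delta_1+\nu_r\otimes\delta_0$. The map $t_r$ preserves Lebesgue measure, as the preimage of an interval consists of two intervals of half its length. So both $X$ and $Y$ have density $c_r^{-1}x/(1-x)$ on $E$ and $c_r^{-1}$ on $E^c$, and hence $c_r^{-1}/(1-x)$ on $\Omega$. This gives \eqref{model} and the equality of laws. Since $t_r$ has only two fixed points, $D=E$ almost surely, and $\PP(D)=\PP(E)=\EE X$. Both assertions about $(X,Y)$ depend only on its law.
\end{proof}

\subsection{A computation with cosines}
Recall that the functions $e_k(x)=\cos(k\pi x/r)$, $k=0,1,2,\dots$, form an orthogonal basis of $L^2[0,r]$. Since $t_r(x)$ is either $2x$ or $2r-2x$, they satisfy $e_k\circ t_r=e_{2k}$.

\begin{prop}\label{key}
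Let $\PP$ be a probability on $\Omega$ under which the law of $(X,Y)$ is at most $2m_r$. If $X$ and $Y$ have the same law on an event $A$, then $X$ has a constant density on $A\setminus D$.
\end{prop}

\begin{proof}
By the first assumption, $Y=t_r(X)$ almost surely on $D^c$, and $X$ has a bounded density $h$ on $A\setminus D$. Put $a_k=\int_0^r e_kh\,\mathrm{d}x$. As $e_k(X)-e_k(Y)$ vanishes on $D$, we get
$$0=\EE[e_k(X)-e_k(Y);A]=\EE[e_k(X)-e_{2k}(X);A\setminus D]=a_k-a_{2k}.$$
Thus $a_k=a_{2k}=a_{4k}=\cdots$. But $a_n\to0$ by Bessel's inequality, so $a_k=0$ for all $k\ge1$. Hence $h$ is constant almost everywhere.
\end{proof}

We will apply this statement twice. With $A=E$ it shows that the experts must be forecasting the event $D$. With $A=\Omega$ it then determines the law of their forecasts.

\section{Proof that the event is the diagonal}

\begin{prop}\label{diag}
In every model of $m_r$ we have $E=D$ almost surely.
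\end{prop}

\begin{proof}
By Proposition \ref{basic}, the two right-hand sides in \eqref{model} are equal. Hence $X$ and $Y$ have the same law on $E$, and by Proposition \ref{key}, $X$ has a constant density $\alpha\ge 0$ on $E\setminus D$. For $0<s\le r$, condition \eqref{model} gives
$$\alpha s\ \le\ \PP(E\cap\{X\le s\})\ =\ \EE[X;X\le s]\ \le\ s\,\PP(X\le s).$$
Dividing by $s$ and letting $s\to0$, we obtain $\alpha\le\PP(X=0)=0$. So $E\subset D$ up to a null set. Since $\PP(E)=\EE X=\PP(D)$, the claim follows.
\end{proof}

\section{Proof of extremality}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m_r=\frac12(m+m')$ with $m,m'\in\mathcal{C}$; we must show that $m=m_r$. Choose models $\PP$ of $m$ and $\PP'$ of $m'$. Then $\frac12(\PP+\PP')$ is a model of $m_r$ (the same averaging is used in \cite{CO1}). By Proposition \ref{diag}, $E=D$ almost surely in this model, and therefore also under $\PP$.

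From now on we work under $\PP$. Since $m\le 2m_r$, we have $X,Y>0$ almost surely, and $X$ has a density $p$. For a Borel function $f\ge0$, apply \eqref{model} to $f(x)/x$ (defined as $0$ at $x=0$):
$$\EE f(X)=\EE[f(X)/X;D]=\EE[f(Y)/Y;D]=\EE f(Y).$$
So $X$ and $Y$ have the same law, and by Proposition \ref{key}, $X$ has a constant density $\beta$ on $D^c$.

By \eqref{model}, the density of $X$ on $D=E$ is $xp(x)$. Hence $p(x)=xp(x)+\beta$ almost everywhere, that is, $xp(x)=\beta x/(1-x)$. Thus $X$ has density $\beta x/(1-x)$ on $D$, where $Y=X$, and density $\beta$ on $D^c$, where $Y=t_r(X)$. This means that $m=\beta c_r\,m_r$. Both $m$ and $m_r$ have total mass one, so $m=m_r$.
\end{proof}

\begin{rem}\normalfont
Some substitute for the ergodicity of $t_r$, such as Proposition \ref{key}, has to enter the argument, because Theorem \ref{main} implies this ergodicity. Indeed, suppose that $t_r^{-1}(B)=B$ for a Borel set $B$ of Lebesgue measure strictly between $0$ and $r$. In a model of $m_r$, the events $\{X\in B\}$ and $\{Y\in B\}$ then coincide almost surely. Conditioning on this event or on its complement preserves \eqref{model}, so $m_r$ would be a mixture of two mutually singular coherent distributions.
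\end{rem}

\end{document}
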